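\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\dens}{\mathsf{p}}
\newcommand{\PK}{\mathrm{PK}}

\begin{document}

\title{Sequential Seating of Gibbs Partitions Derived From a Stable
Subordinator Has Quasi-Polynomial Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Explicit Gibbs partitions are put to work in Bayesian mixture models
through the weighted Chinese restaurant and its resampling version, the
particle filter. How many seatings $N$ these methods need for $n$
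observations has been a matter of dispute. We find $\log N$ to first
order for normal location mixtures in $\mathbb R^d$, with a base measure
on a cube and data drawn from the model. For every Gibbs partition of
index $0<\alpha<1$, whatever its mixing distribution, the restaurant has
a sharp threshold at
$\log N=(\log n)^{d+1}/\{2(d+1)!(\log\log n)^d\}$. Resampling multiplies
this by $1-2^{-d}$, and no method that seats the customers in one pass
does better. The same holds for the Dirichlet process of mass $\theta$
when $d=1$. When $d\ge2$ its threshold is $(d+1)\theta(\log n)^2/8$ and
the resampling factor is $1/3$. Thus the cost is neither polynomial nor
exponential. The proofs express both thresholds through the information
that later observations carry about the mixing measure, given an earlier
seating, and then evaluate this information.
\end{abstract}

\noindent\emph{AMS classification:} Primary 62G05; secondary 62F15, 65C05.

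\noindent\emph{Keywords:} Dirichlet process, Hermite polynomials, particle
filter, stable Poisson--Kingman partition, weighted Chinese restaurant.

\section{Introduction}
Fix $0<\alpha<1$ and consider the jumps made up to time one by a
subordinator with L\'evy density
$\rho_\alpha(x)=\alpha x^{-\alpha-1}/\Gamma(1-\alpha)$. Condition their sum
to equal $t$, divide them by $t$, and then give $t$ any law $\gamma$ on
$(0,\infty)$. The resulting frequencies have the Poisson--Kingman law
$\PK(\rho_\alpha,\gamma)$ of Pitman~\cite{Pit03}. A sample from them
induces a partition whose exchangeable partition probability function
(EPPF) has the Gibbs form
\[
p(n_1,\dots,n_k)=V_{n,k}\prod_{j=1}^k\frac{\Gamma(n_j-\alpha)}{\Gamma(1-\alpha)}.
\]
By Gnedin and Pitman~\cite{GP}, the other nondegenerate infinite Gibbs
partitions are the mixtures of Ewens partitions ($\alpha=0$) and certain
partitions with finitely many blocks ($\alpha<0$).

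Ho, James and Lau~\cite{HJL} expressed $V_{n,k}$ through Fox $H$- and
Meijer $G$-functions and computed it for large classes of $\gamma$. One
use they point to is the generalized weighted Chinese restaurant of
Ishwaran and James~\cite{IJ}, with $n$ in the thousands. Once $V_{n,k}$ is
known, each run of that algorithm can be carried out. This paper
determines how many runs are needed.

The argument has two parts. The first holds for any kernel and reduces the
question to a family of likelihood ratios. The second evaluates these
ratios for the normal kernel, where the decay of the frequencies decides
the answer.

\subsection{Preliminaries}
Let $(P_c)$ be random frequencies with sum one and EPPF $p$. Let $H$ be a
law on the cube $[-u_0,u_0]^d$ with a density $h$ bounded away from $0$
and $\infty$. Take $U_c$ iid from $H$, independent of $(P_c)$, and set
$G=\sum_cP_c\delta_{U_c}$. Given $G$, draw $Y_i$ iid from $G$ and observe
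$X_i=Y_i+\varepsilon_i$, with independent standard normal errors of
density $\phi$. Thus, given $G$, the $X_i$ are iid with density
$f_G=\phi*G$. Ties among $Y_1,\dots,Y_s$ define a partition $\Pi_s$ of the
first $s$ customers into tables. As in Lo~\cite{Lo} and~\cite{IJ}, the
joint density of $\Pi_s$ and $X_1,\dots,X_s$ is
\[
L_s(\pi)=p(\pi)\prod_{A\in\pi}\int\prod_{i\in A}\phi(X_i-u)\,H(du).
\]
The objects to be computed are the marginal likelihood
$Z_n=\sum_\pi L_n(\pi)$ and the posterior $\mu_n=L_n/Z_n$.

Suppose that $s-1$ customers sit according to $\pi$. To \emph{seat}
customer $s$ is to choose an extension $\pi'$ of $\pi$ with probability
proportional to $L_s(\pi')$. Put
$\lambda_s(\pi)=\sum_{\pi'}L_s(\pi')/L_{s-1}(\pi)$, the predictive density
of $X_s$, and write $\pi|_s$ for restriction to the first $s$ customers.
There are two standard algorithms.

The \emph{restaurant} \cite{LBC,MCL,IJ} is a form of sequential
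imputation~\cite{KLW}. It seats all $n$ customers in $N$ independent runs
and gives a run ending in $\pi$ the weight
$\prod_s\lambda_s(\pi|_{s-1})$. The mean weight $\hat Z$ estimates $Z_n$,
and the normalized weighted sample $\hat\mu$ estimates $\mu_n$.

The \emph{filter}, or particle learning~\cite{CLPT}, carries $N$
partitions together. At step $s$ it draws $N$ of them with replacement,
with probabilities proportional to $\lambda_s$, and seats customer $s$ in
each. Its estimate $\hat Z=\hat Z_n$ is given by
$\hat Z_s=\prod_{i\le s}\bar\lambda_i$, where $\bar\lambda_i$ is the mean
of $\lambda_i$ before the draw. Its $\hat\mu$ is the final empirical
measure.

\begin{defin}
A \emph{one-pass method} with $N$ seatings forms, for each $s\le n$, a
list $\mathcal L_s$ of at most $N$ partitions, using only
$X_1,\dots,X_s$ and independent randomization. Each member of
$\mathcal L_n$ must restrict to a member of $\mathcal L_s$. The method
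returns a probability $\hat\mu$ on $\mathcal L_n$. It is \emph{unbiased}
if it also returns $\hat Z\ge0$ such that $\hat Z\hat\mu$ has mean
$Z_n\mu_n$ given the data.
\end{defin}

This covers both algorithms, the optimal resampling of
Fearnhead~\cite{Fearn}, and any other rule for proposing, pruning or
copying seatings.

\begin{defin}
Let $N=N_n$. A method \emph{succeeds} if $\hat Z/Z_n\to1$ and
$\hat\mu(g_n)-\mu_n(g_n)\to0$ for all functions $g_n$ with values in
$[0,1]$. It \emph{fails} if there are sets $A_n$ with $\mu_n(A_n)\to1$ and
$\P(\mathcal L_n\cap A_n\ne\emptyset)\to0$, and if, when it is unbiased,
$\hat Z/Z_n\to0$. The $g_n$ and $A_n$ may depend on the data. Limits are in
probability, under the model and the randomization together.
\end{defin}

\subsection{Goals and Outline}
Opinions on these algorithms have differed widely. Carvalho et
al.~\cite{CLPT} proposed the filter as a simple and robust way to obtain
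marginal likelihoods of mixtures. Chopin et al.~\cite{Chopin} reported
severe bias in simulations, and argued that it is unavoidable unless $N$
grows exponentially with $n$. The underlying question is the following.
\begin{quote}
How fast must $N$ grow with $n$, how much does resampling save, and can a
better rule for choosing the seatings save more?
\end{quote}
We answer all three parts, with sharp constants, for the model above. To
our knowledge neither a superpolynomial lower bound nor matching bounds
were known for a nonparametric mixture.

The closest general result is that of Chatterjee and Diaconis~\cite{CD},
who showed that the cost of importance sampling is governed by the typical
size of the log weight. Their theorem leaves that size to be found in each
problem, and does not treat resampling. Golowich et al.~\cite{Gol}
consider essentially our one-pass methods, under the name myopic, and
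obtain a lower bound nearly logarithmic in the horizon on specially
constructed examples. For normal mixtures we use the Hermite moment method
of Wu and Yang~\cite{WY}. The effective dimension $\log n/\log\log n$ that
appears below for $d=1$ is known from minimax density
estimation~\cite{PW,CW}. What we need in addition is the exact information
under a given prior, conditionally on an earlier seating.

Section~\ref{sec:main} states the results. Section~\ref{sec:weights}
reduces them to likelihood ratios, and Section~\ref{sec:normal} gives two
ways to bound these ratios. Sections~\ref{sec:stable} and~\ref{sec:dir}
treat the stable and Dirichlet classes. Section~\ref{sec:proofs} completes
the proofs, and three elementary facts are kept for the appendix.

\begin{rem}
We write $\ell=\log n$, $X_{s:t}=(X_{s+1},\dots,X_t)$,
$\F_s=\sigma(\Pi_s,X_{0:s})$, and $\dens(\cdot\mid\cdot)$ for conditional
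densities. For a multi-index $j$, put $m_j(G)=\int u^jG(du)$. Constants
$C\ge1$ may depend on the model and change from line to line. ``With high
probability'' means with probability tending to one.
\end{rem}

\section{The Number of Seatings}\label{sec:main}
Let $P_{(r)}$ be the $r$th largest frequency. We consider two cases.
\begin{enumerate}
\item[(A)] $-\log P_{(r)}=o_P(r^{1/d}\log r)$ as $r\to\infty$. Here put
\[
a_n=\frac{(\log n)^{d+1}}{2\,(d+1)!\,(\log\log n)^d},\qquad \varrho=1-2^{-d}.
\]
\item[(B)] $G$ is a Dirichlet process of mass $\theta$ and $d\ge2$. Here put
\[
a_n=\frac{(d+1)\theta}{8}(\log n)^2,\qquad \varrho=\frac13 .
\]
\end{enumerate}
Under $\PK(\rho_\alpha,\gamma)$ the sequence $r^{1/\alpha}P_{(r)}$ has a
finite positive limit almost surely~\cite{Pit03,Pit06}. So (A) holds for
all $d$, all $0<\alpha<1$ and all $\gamma$. This includes the Pitman--Yor
and generalized gamma models and every class in~\cite{HJL}. For an Ewens
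partition $-\log P_{(r)}\sim r/\theta$, so (A) also holds for the Dirichlet
process, and for mixtures over $\theta$, when $d=1$.

\begin{thm}\label{thm:main}
In cases (A) and (B) the following hold for every $\epsilon>0$.
\begin{enumerate}
\item[(i)] The restaurant succeeds if $\log N\ge(1+\epsilon)a_n$ and fails
if $\log N\le(1-\epsilon)a_n$.
\item[(ii)] The filter succeeds if $\log N\ge(\varrho+\epsilon)a_n$.
\item[(iii)] Every one-pass method fails if $\log N\le(\varrho-\epsilon)a_n$.
\end{enumerate}
\end{thm}

On the line, then, resampling replaces the number of seatings by roughly
its square root. The next result describes what happens for other
frequencies and kernels.

\begin{thm}\label{thm:gen}
Let the frequencies be arbitrary.
\begin{enumerate}
\item[(i)] Replace the normal kernel by any strictly positive kernel, and
$H$ by any diffuse law. If the mutual information $I(G;X_1)$ is finite,
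both algorithms succeed with $N\ge e^{\epsilon n}$, for every $\epsilon>0$.
\item[(ii)] In the normal model, if the number of positive frequencies is
bounded, both algorithms succeed with $N\ge n^K$ for some $K$.
\item[(iii)] In the normal model, if infinitely many frequencies are
positive almost surely, the restaurant fails with $N\le n^K$ for every $K$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} does not cover base measures of unbounded support,
unknown kernel variances, or data from outside the model. Its lower bounds
do not apply to methods that reseat earlier customers by Markov chain
moves. Indeed they show that, to reach polynomial cost, a sequential
method has to revise earlier seatings or look ahead.
\end{rem}

\section{Seating Weights and Likelihood Ratios}\label{sec:weights}
This section holds for any strictly positive kernel. Define
\[
W(\pi)=\frac1{Z_n}\prod_{s=1}^n\lambda_s(\pi|_{s-1}),\qquad
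R_s(\pi)=\frac{\mu_n\{\pi':\pi'|_s=\pi\}}{\mu_s(\pi)}
=\frac{\dens(X_{s:n}\mid\Pi_s=\pi,X_{0:s})}{\dens(X_{s:n}\mid X_{0:s})}.
\]
Part (i) below is the argument of~\cite{CD}. Part (ii) adds a truncation to
the usual martingale for particle systems~\cite{DM}.

\begin{prop}\label{prop:alg}
Let $M=M_n\ge1$. Each hypothesis on $W$ or $R_s$ is to hold with high
probability.
\begin{enumerate}
\item[(i)] If $W(\Pi_n)\le M$ and $N/M\to\infty$, the restaurant succeeds.
If $W(\Pi_n)\ge M$ and $N/M\to0$, it fails.
\item[(ii)] If $\max_sR_s(\Pi_s)\le M$ and $N/(n^3M)\to\infty$, the filter
succeeds.
\item[(iii)] If $R_s(\Pi_s)\ge M$ for some nonrandom $s=s_n$, and
$N/M\to0$, every one-pass method fails.
\end{enumerate}
\end{prop}

\begin{proof}
Given the data, $\Pi_n$ has law $\mu_n$. So each hypothesis defines a set
$A$ of partitions with $\mu_n(A)\to1$. Put $\hat\nu=(\hat Z/Z_n)\hat\mu$.
For an unbiased method $\hat\nu(A^c)$ has conditional mean $\mu_n(A^c)$,
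and so tends to zero. Hence success follows if
$\hat\nu(g)-\mu_n(g)\to0$ for all $0\le g\le1$ vanishing off $A$. Failure
follows if $\mathcal L_n$ misses $A$ with high probability, since then
$\hat Z/Z_n=\hat\nu(A^c)$.

(i) Given the data, one run has law $\mu_n/W$, so the method is unbiased.
If $A=\{W\le M\}$, then $\Var\hat\nu(g)\le\mu_n(Wg^2)/N\le M/N$. If
$A=\{W\ge M\}$, each run lands in $A$ with probability at most $1/M$.

(ii) Fix the data. Let $\pi_s^1,\dots,\pi_s^N$ be the partitions after step
$s$, and put
\[
g_s(\pi)=\frac1{\mu_s(\pi)}\sum_{\pi'|_s=\pi}\mu_n(\pi')g(\pi'),\qquad
Q_s=\frac{\hat Z_s}{Z_s}\,\frac1N\sum_{a=1}^Ng_s(\pi_s^a).
\]
The factor $\hat Z_s$ is known after step $s-1$. Each new partition
independently picks the parent $\pi^a_{s-1}$ and its extension $\pi'$ with
probability $L_s(\pi')/\{N\bar\lambda_sL_{s-1}(\pi^a_{s-1})\}$. Also
$\sum_{\pi'|_{s-1}=\pi}\mu_s(\pi')g_s(\pi')=\mu_{s-1}(\pi)g_{s-1}(\pi)$.
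It follows that $Q_s$ is a martingale, with $Q_0=\mu_n(g)$ and
$Q_n=\hat\nu(g)$. This proves unbiasedness, and in particular
$\E\hat Z_s=Z_s$ for each $s$.

Now let $g$ vanish off $A=\{\pi:\max_sR_s(\pi|_s)\le M\}$. Then
$0\le g_s\le M$, so the conditional variance of $Q_s-Q_{s-1}$ is at most
$(M/N)(\hat Z_s/Z_s)Q_{s-1}$. Keep only the increments for which
$\hat Z_s\le n^2Z_s$. Their sum has second moment at most $n^3M/N$. By
Markov's inequality all increments are kept with probability at least
$1-1/n$.

(iii) Here we do not fix the data. For every $\pi$ we have
$\E[R_s(\pi)\mid X_{0:s}]=1$. Given $X_{0:s}$, the list $\mathcal L_s$ is
independent of $X_{s:n}$. So it contains a $\pi$ with $R_s(\pi)\ge M$ with
probability at most $N/M$. Take $A=\{\pi:R_s(\pi|_s)\ge M\}$.
\end{proof}

Both $W$ and $R_s$ can be written in terms of
\[
J_{s,t}=\log\frac{\prod_{i=s+1}^tf_G(X_i)}{\dens(X_{s:t}\mid\F_s)},
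\qquad0\le s\le t\le n.
\]
This measures what the observations $X_{s:t}$ reveal about $G$ to someone
who knows the first $s$ observations and their true seating.

\begin{lem}\label{lem:id}
Put $D_n=\sum_{i=1}^nJ_{i-1,i}$. Then $\E e^{-D_n}=1$ and
\begin{equation}\label{eq:id}
\log W(\Pi_n)=J_{0,n}-D_n,\qquad \log R_s(\Pi_s)=J_{0,n}-J_{0,s}-J_{s,n}.
\end{equation}
With high probability, simultaneously for all $0\le s\le t\le n$,
\begin{equation}\label{eq:mono}
J_{0,s}\le J_{0,t}+3\ell,\qquad J_{t,n}\le J_{s,n}+6\ell.
\end{equation}
\end{lem}

\begin{proof}
The identities follow from $\lambda_i(\Pi_{i-1})=\dens(X_i\mid\F_{i-1})$
and $\dens(X_{s:n}\mid X_{0:s})=Z_n/Z_s$. The ratio of any probability
density to the true conditional density has mean one. This gives
$\E e^{-D_n}=1$, and it applies to each of the three fractions in
\begin{align*}
e^{J_{0,s}-J_{0,t}}&=\frac{\dens(X_{s:t}\mid X_{0:s})}{\prod_{i=s+1}^tf_G(X_i)},\\
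e^{J_{t,n}-J_{s,n}}&=\frac{\dens(X_{s:t}\mid\F_s)}{\prod_{i=s+1}^tf_G(X_i)}
\cdot\frac{\dens(X_{t:n}\mid\F_s,X_{s:t})}{\dens(X_{t:n}\mid\F_t)}.
\end{align*}
Each fraction exceeds $n^3$ with probability at most $n^{-3}$, and there are
$O(n^2)$ of them.
\end{proof}

We shall use repeatedly that if $\E e^{-D}\le1$, then the negative part of
$D$ has mean at most one, so that $\E|D|\le\E D+2$.

\section{The Normal Kernel and Hermite Polynomials}\label{sec:normal}
Let $\He_j$ be the Hermite polynomials for $\phi$, with
$\int\He_j^2\phi=j!$. Write $\chi^2(f,f')=\int(f-f')^2/f'$, which bounds
the Kullback--Leibler divergence. The first lemma is a variant of a bound
in~\cite{WY}.

\begin{lem}\label{lem:chi}
For probability measures $G,G'$ on the cube,
\[
\chi^2(f_G,f_{G'})\le C\sum_j\frac{3^{|j|}}{j!}\{m_j(G)-m_j(G')\}^2.
\]
\end{lem}

\begin{proof}
We have $f_G(x)=\phi(x)\int e^{x\cdot u-|u|^2/2}G(du)$. Hence
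$f_G-f_{G'}=\phi F$, with $F=\sum_j\{m_j(G)-m_j(G')\}\He_j/j!$, and
$f_{G'}(x)\ge\phi(x)e^{-C-C|x|}$. By Cauchy--Schwarz,
$\chi^2\le C\|F\|^2_{L^4(\phi)}$. Nelson's hypercontractive
inequality~\cite{Nel} states that
$\|\sum_j b_j\He_j\|^2_{L^4(\phi)}\le\sum_j3^{|j|}j!\,b_j^2$.
\end{proof}

\begin{lem}\label{lem:var}
For all $s$ and $j$, $\E\Var(m_j(G)\mid\F_s)\le C^{|j|}/(1+s)$.
Consequently $D_n=O_P(\ell)$.
\end{lem}

\begin{proof}
We may take $s\ge1$ and $j\ne0$. On the cube $u^j$ has supremum and
Lipschitz constant at most $C^{|j|}$. So $m_j(G)$ differs from
\[
\frac1s\sum_{i\le s}Y_i^j=\sum_{A\in\Pi_s}\frac{|A|}{s}\,U_A^j
\]
by at most $C^{|j|}/s$ in mean square, where $U_A$ is the atom used by
table $A$. Given $\F_s$ the $U_A$ are independent. Given $\Pi_s$, the table
average $\bar X_A$ estimates $U_A$ with mean square error $d/|A|$. Thus the
expected conditional variance of the sum is at most
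$C^{|j|}\sum_A|A|/s^2=C^{|j|}/s$.

The predictive density given $\F_s$ is $f_{\bar G}$, with
$\bar G=\E[G\mid\F_s]$. Lemma~\ref{lem:chi} now gives
$\E J_{s,s+1}\le C/(1+s)$. Hence $\E|D_n|\le C\ell+2$.
\end{proof}

For the rest of this section let $s\le n/2$. Let $\omega$ be a random
element that determines $G$, $\Pi_s$ and $X_{0:s}$, and given which
$X_{s+1},\dots,X_n$ are iid with density $f_G$. Our upper bound for
$J_{s,n}$ is a conditional form of Barron's prior mass bound~\cite{Bar}.

\begin{lem}\label{lem:up}
Let $\xi$ be a discrete function of $\omega$, and let $E\in\sigma(\omega)$
hold with high probability. Suppose that on $E$ the value of $\xi$ lies in
an $\F_s$-measurable set of size at most $e^{b_n}$. Suppose also that any
two outcomes in $E$ with the same $\xi$ have $\chi^2(f_G,f_{G'})\le C/n$.
Then $J_{s,n}\le b_n+O_P(1)$.
\end{lem}

\begin{proof}
Put $w(x)=\P(E,\xi=x\mid\F_s)$. Then
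$\P(E,w(\xi)\le\delta e^{-b_n})\le\delta$. Let $\bar f$ be the density of
$X_{s:n}$ given $\F_s$, $E$ and $\xi$. On $E$,
\[
J_{s,n}\le-\log w(\xi)+\log\frac{\prod_{i>s}f_G(X_i)}{\bar f(X_{s:n})}.
\]
By convexity and additivity of Kullback--Leibler divergence, the last term
has mean at most $C$ given $\omega$. So it is $O_P(1)$.
\end{proof}

For the lower bound we show that the moments of $G$ are spread out given
$\F_s$, although the later observations locate them accurately.

\begin{lem}\label{lem:low}
Let $\mathcal J$ be a set of $r$ nonzero multi-indices of degree at most
$k=o(\ell)$. Let $\F_s\subset\mathcal H\subset\sigma(\omega)$, and let
$\vartheta\in\mathbb R^r$ be a function of $\omega$ with conditional density
$\psi$ given $\mathcal H$. Suppose that
$(m_j(G))_{j\in\mathcal J}=\Phi(\vartheta)$, where $\Phi$ is a polynomial map
of degree at most $k+1$ with $\mathcal H$-measurable coefficients. If
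\[
\log\frac{\psi(\vartheta)}{|\det\Phi'(\vartheta)|}\le b_n+o_P(r\ell)
\]
for nonrandom $b_n$, then
\[
J_{s,n}\ge\frac12\sum_{j\in\mathcal J}\log\frac n{j!}-b_n-o_P(r\ell).
\]
\end{lem}

\begin{proof}
The expansion $\He_j(u+\varepsilon)=\sum_{i\le j}\binom jiu^{j-i}\He_i(\varepsilon)$
shows that, given $G$, $\He_j(X_1)$ has mean $m_j(G)$ and second moment at
most $C^{|j|}j!$. Let $\mathcal B$ be the box with centre
$(n-s)^{-1}\sum_{i>s}\He_j(X_i)$ and half-sides
$\ell^{d+1}(C^{|j|}j!/n)^{1/2}$, $j\in\mathcal J$. Since $r=O(\ell^d)$,
Chebyshev's inequality gives $\Phi(\vartheta)\in\mathcal B$ with high
probability. Its volume satisfies
\[
\log|\mathcal B|=-\frac12\sum_{j\in\mathcal J}\log\frac n{j!}+o(r\ell).
\]
Fix $\epsilon>0$ and put $b=b_n+\epsilon r\ell$. The event
\[
E=\{\Phi(\vartheta)\in\mathcal B,\ 0<\psi(\vartheta)\le e^b|\det\Phi'(\vartheta)|\}
\]
holds with high probability.

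Let $\tilde\P$ be the law under which $X_{s:n}$ is drawn from
$\dens(\cdot\mid\F_s)$, independently of $\omega$ given $\F_s$. Then
$d\P/d\tilde\P=e^{J_{s,n}}$. Under $\tilde\P$, given $\mathcal H$ and
$\mathcal B$, the vector $\vartheta$ still has density $\psi$. By B\'ezout's
theorem a point has at most $(k+1)^r$ preimages under $\Phi$ with nonzero
Jacobian. The change of variables formula therefore gives
$\tilde\P(E)\le e^b(k+1)^r|\mathcal B|$. Finally
$\P(E,J_{s,n}\le x)\le e^x\tilde\P(E)$, which tends to zero for
$x=-\log|\mathcal B|-b-\epsilon r\ell$.
\end{proof}

We also need the conditional law of the atoms. Let $n_c$ be the number of
the first $s$ customers who use atom $c$, and $\bar X_c$ the average of
their observations, taken to be $0$ if $n_c=0$. Put
$\kappa_c=n_c|U_c-\bar X_c|^2$, so that $\E\kappa_c\le d$. Condition on the
frequencies, on $X_{0:s}$, and on the labels $c$ chosen by these customers.
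The $U_c$ are then independent, with densities proportional to
$h(u)e^{-n_c|u-\bar X_c|^2/2}$. Within distance $(1+n_c)^{-1/2}$ of the true
$U_c$ the exponential factor is at least $e^{-1-\kappa_c}$, which bounds the
normalizing constant from below. Hence these densities are at most
\begin{equation}\label{eq:loc}
C(1+n_c)^{d/2}e^{\kappa_c}.
\end{equation}
By the same argument, the density of the first coordinate of $U_c$ given
the others satisfies~\eqref{eq:loc} with exponent $1/2$ in place of $d/2$.

\section{The Stable Class}\label{sec:stable}
In this section and the next, $s=s_n$ satisfies
$\log(1+s)/\ell\to\beta\in[0,1)$.

\begin{thm}\label{thm:stable}
In case (A), $J_{s,n}=\{\tau(\beta)+o_P(1)\}a_n$, where
$\tau(\beta)=(1-\beta)^{d+1}$.
\end{thm}

\begin{proof}
Rank the frequencies. Let $\omega$ consist of $(P_c,U_c)_c$ together with
the labels and observations of the first $s$ customers.

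Uniformly in $|j|\le C\ell/\log\ell$, Stirling's formula and
$|j|!\,d^{-|j|}\le j!\le|j|!$ give $\log j!=|j|\log\ell+o(\ell)$. There are
$O(a_n/\ell)$ such indices, so errors of $o(\ell)$ per index are negligible.
The number of indices of degree $m$ is asymptotic to $m^{d-1}/(d-1)!$, and
therefore
\begin{equation}\label{eq:sum}
\frac12\sum_j\{(1-\beta)\ell-|j|\log\ell\}_+\sim(1-\beta)^{d+1}a_n.
\end{equation}

\emph{Upper bound.} Let $k'=\lceil2\ell/\log\ell\rceil$. For $|j|\le k'$,
let $\xi$ record which interval of a grid of mesh $(6^{-|j|}j!/n)^{1/2}$
contains $m_j(G)$. For larger $j$ use $|m_j|\le u_0^{|j|}$ and
$\sum_{|j|>k'}C^{|j|}/j!=n^{-2+o(1)}$. By Lemma~\ref{lem:chi}, equal values
of $\xi$ imply $\chi^2\le C/n$.

By Lemma~\ref{lem:var} and Chebyshev's inequality, with high probability
\[
|m_j(G)-\E[m_j(G)\mid\F_s]|\le\ell^{d+1}\{C^{|j|}/(1+s)\}^{1/2}
\quad\text{for all }|j|\le k'.
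\]
On this event, given $\F_s$, coordinate $j$ of $\xi$ has at most
$2+n^{o(1)}\{n/((1+s)j!)\}^{1/2}$ possible values. Lemma~\ref{lem:up}
and~\eqref{eq:sum} give the upper bound.

\emph{Lower bound.} Let $k=\lfloor(1-\beta)\ell/\log\ell\rfloor$ and
$\mathcal J=\{j:j_1\ge1,\ |j|\le k\}$, so that $r\sim k^d/d!$. Let
$\vartheta$ consist of the first coordinates of $U_1,\dots,U_r$, and let
$\mathcal H$ be generated by the rest of $\omega$. By~\eqref{eq:loc},
\[
\log\psi(\vartheta)\le\frac r2\log(1+s)+O_P(r).
\]
The matrix $\Phi'$ has entries $j_1P_cU_c^{j-e_1}$, where
$e_1=(1,0,\dots,0)$. Thus
\begin{equation}\label{eq:vdm}
|\det\Phi'(\vartheta)|\ge P_r^{\,r}\,
\bigl|\det(U_c^{j-e_1})_{j\in\mathcal J,\,c\le r}\bigr|.
\end{equation}
Since $r^{1/d}\log r=O(\ell)$, condition (A) gives $-\log P_r=o_P(\ell)$.
The determinant on the right is a polynomial in $dr$ variables, of degree at
most $k$ in each, and its coefficients are $\pm1$. By Lemma~\ref{lem:poly}
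its modulus is at least $e^{-Ckr}$ with high probability.

So Lemma~\ref{lem:low} applies with $b_n=r\beta\ell/2$. It yields the sum
in~\eqref{eq:sum} restricted to $j_1\ge1$, up to $o_P(a_n)$. The indices
with $j_1=0$ contribute only $O(k^{d-1}\ell)=o(a_n)$.
\end{proof}

\section{The Dirichlet Class}\label{sec:dir}
A Dirichlet process has only $O(\ell)$ atoms large enough to be seen. For
$d\ge2$ there are many more measurable moments than this, so we count atoms
instead of moments.

\begin{thm}\label{thm:dir}
In case (B), $J_{s,n}=\{\tau(\beta)+o_P(1)\}a_n$, where
$\tau(\beta)=1-2\beta^2$ for $\beta\le1/2$ and $\tau(\beta)=2(1-\beta)^2$
for $\beta\ge1/2$.
\end{thm}

\begin{proof}
List the atoms used by the first $s$ customers in order of first use, and
then the others in an independent size-biased order. Define $\omega$ as
before with these labels. By Pitman~\cite{Pit96},
$P_c=B_c\prod_{i<c}(1-B_i)$, where the $B_c$ are iid beta$(1,\theta)$ and
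independent of the iid sequence $(U_c)$. Given $\F_s$, the $B_c$ are
independent of each other and of $(U_c)$, and $B_c$ is
beta$(n_c\vee1,\ \theta+\sum_{i>c}n_i)$.

Put $K=\lceil\theta\ell\rceil$, $p_c=e^{-c/\theta}$ and
$\sigma_c=p_c/\sqrt{1+sp_c}$. With high probability, uniformly in $c\le K$,
\begin{equation}\label{eq:typ}
\begin{gathered}
P_c=p_cn^{o(1)},\qquad1-B_c=n^{o(1)},\qquad\sum_{i>K}P_i\le n^{-1/2},\\
|n_c-sP_c|\le\ell\sqrt{sP_c},\qquad\kappa_c\le\ell^2.
\end{gathered}
\end{equation}
The first line is the law of large numbers, since $-\log(1-B_c)$ has mean
$1/\theta$ and $\log B_c$ is integrable. For the bound on $n_c$, note that
given the ranked frequencies each count is binomial. Apply Chebyshev's
inequality to all atoms of size at least $n^{-2}$, whose expected number is
$O(\ell)$. The last bound is Markov's inequality.

Writing $c=y\theta\ell$, we have
$\log(\sqrt n\,\sigma_c)=\ell\{\frac12-\max(y,\frac{y+\beta}2)\}+o(\ell)$.
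The expression in braces is positive exactly when
$y<\min(\frac12,1-\beta)$. Integrating over $y$ gives
\begin{equation}\label{eq:sumD}
(d+1)\sum_{c\le K}\{\log(\sqrt n\,\sigma_c)\}_+\sim\tau(\beta)a_n.
\end{equation}

\emph{Upper bound.} Let $\xi$ record the $d+1$ coordinates of
$(P_c,P_cU_c)$, $c\le K$, on a grid of mesh $1/(\ell\sqrt n)$. For two
outcomes with the same $\xi$, both $|P_c-P_c'|$ and $P_c|U_c-U_c'|$ are at
most $C/(\ell\sqrt n)$. Under~\eqref{eq:typ} their $j$th moments therefore
differ by at most $C^{|j|}/\sqrt n$, and Lemma~\ref{lem:chi} gives
$\chi^2\le C/n$.

Also by~\eqref{eq:typ}, $(P_c,P_cU_c)$ lies within $n^{o(1)}\sigma_c$ of an
$\F_s$-measurable point. This point is the origin if $sp_c\le1$, and
$(n_c/s)(1,\bar X_c)$ otherwise. Now apply Lemma~\ref{lem:up}
and~\eqref{eq:sumD}.

\emph{Lower bound.} Let $K'=\lfloor\theta\ell\min(\frac12,1-\beta)\rfloor$,
$r=(d+1)K'$ and $\vartheta=(P_c,U_c)_{c\le K'}$. Let $\mathcal H$ be
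generated by $\F_s$ and $(B_c,U_c)_{c>K'}$. Then
\[
G=\sum_{c\le K'}P_c\delta_{U_c}+\Bigl(1-\sum_{c\le K'}P_c\Bigr)G',
\]
where $G'$ is $\mathcal H$-measurable. Unconditionally, $G'$ is independent
of $(U_c)_{c\le K'}$. Take $\mathcal J$ from Lemma~\ref{lem:interp} for $K'$
points. Its degrees are at most $k=O(\ell^{1/d})$. Since $d\ge2$, we have
$k=o(\ell)$ and $\log j!=o(\ell)$ on $\mathcal J$.

The Jacobian is
$\det\Phi'=q(U_1,\dots,U_{K'})\prod_{c\le K'}P_c^d$. Here $q$ is the
determinant $q_0$ of Lemma~\ref{lem:interp}, with each entry $u_c^j$ of the
value columns replaced by $u_c^j-m_j(G')$. As $q-q_0$ has lower total degree
than the homogeneous polynomial $q_0$, some coefficient of $q$ is a nonzero
integer. Its degree in each variable is at most $(d+1)k$.
Lemma~\ref{lem:poly}, applied given $G'$, shows that $|q|\ge e^{-CkK'}$ with
high probability.

The map $(B_c)\mapsto(P_c)$ is triangular with diagonal entries $P_c/B_c$.
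So Lemma~\ref{lem:beta} and~\eqref{eq:loc} give
\[
\psi(\vartheta)\le\prod_{c\le K'}
\frac{C(1+n_c)^{(d+1)/2}e^{\kappa_c}}{P_c(1-B_c)}.
\]
Using~\eqref{eq:typ} and $\sum_{c\le K'}\kappa_c=O_P(\ell)$, we obtain
\[
\log\frac{\psi(\vartheta)}{|\det\Phi'(\vartheta)|}
\le-(d+1)\sum_{c\le K'}\log\sigma_c+o_P(\ell^2).
\]
Lemma~\ref{lem:low} gives
$J_{s,n}\ge(d+1)\sum_{c\le K'}\log(\sqrt n\,\sigma_c)-o_P(\ell^2)$,
and~\eqref{eq:sumD} finishes the proof.
\end{proof}

\section{The Cost With and Without Resampling}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both cases $\ell=o(a_n)$ and $\tau(0)=1$. By~\eqref{eq:id},
Lemma~\ref{lem:var}, and Theorem~\ref{thm:stable} or~\ref{thm:dir},
\begin{equation}\label{eq:W}
\log W(\Pi_n)=J_{0,n}+O_P(\ell)=\{1+o_P(1)\}a_n.
\end{equation}
Proposition~\ref{prop:alg}(i) gives statement (i).

Let $\nu=d+1$ in case (A) and $\nu=2$ in case (B). For
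$s=\lfloor n^\beta\rfloor$ with $0<\beta<1$ we have $a_s\sim\beta^\nu a_n$.
Apply the same theorems to $J_{0,n}$, $J_{0,s}$ and $J_{s,n}$.
Then~\eqref{eq:id} gives
\begin{equation}\label{eq:gap}
\log R_s(\Pi_s)=\{\delta(\beta)+o_P(1)\}a_n,\qquad
\delta(\beta)=1-\beta^\nu-\tau(\beta).
\end{equation}
In case (A), $\delta(\beta)=1-\beta^{d+1}-(1-\beta)^{d+1}$, with maximum
$1-2^{-d}$ at $\beta=1/2$. In case (B), $\delta(\beta)=\beta^2$ for
$\beta\le1/2$ and $\delta(\beta)=(1-\beta)(3\beta-1)$ for $\beta\ge1/2$, with
maximum $1/3$ at $\beta=2/3$. So $\max\delta=\varrho$, and
Proposition~\ref{prop:alg}(iii) gives statement (iii).

For (ii), fix an integer $m$ and put $s_0=0$ and
$s_i=\lfloor n^{i/m}\rfloor$ for $1\le i\le m$. By~\eqref{eq:mono}, with high
probability every $s\in[s_{i-1},s_i]$ satisfies
\[
\log R_s(\Pi_s)\le J_{0,n}-J_{0,s_{i-1}}-J_{s_i,n}+9\ell.
\]
Since $J_{0,0}=J_{n,n}=0$ and $\tau(1)=0$, the right side is at most
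$\{\delta(i/m)+\nu/m+o_P(1)\}a_n$. Take $m>2\nu/\epsilon$ and apply
Proposition~\ref{prop:alg}(ii).
\end{proof}

\begin{rem}
Importance sampling with $G$ drawn blindly from the prior has weight
$e^{J_{0,n}}$. So~\eqref{eq:W} says that the restaurant reduces the typical
weight of blind sampling by only a polynomial factor.
\end{rem}

\begin{rem}
The function $\delta$ is positive on all of $(0,1)$, and the proof of
Proposition~\ref{prop:alg}(iii) uses the list at one time only. So a warm
start does not help. Even if exact posterior draws for the first
$n^{0.99}$ customers are supplied, polynomially many of them cannot be
extended successfully to all $n$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Lemma~\ref{lem:id} gives $\log W(\Pi_n)\le J_{0,n}+O_P(1)$ and, with high
probability, $\max_s\log R_s(\Pi_s)\le J_{0,n}+9\ell$. For (i) and (ii) it is
therefore enough to bound $J_{0,n}$ from above.

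(i) Let $X_0$ be one more observation. The chain rule and exchangeability
give
\[
\E J_{0,n}=\sum_{i<n}\{I(X_0;G)-I(X_0;X_{0:i})\},
\]
where, as before, $X_{0:i}=(X_1,\dots,X_i)$. The infinite sample determines
$f_G$, so $I(X_0;X_{0:i})$ increases to $I(X_0;G)<\infty$. Hence
$\E J_{0,n}=o(n)$ and $J_{0,n}=o_P(n)$.

(ii) Let $\xi$ record all frequencies and atoms on a grid of mesh
$n^{-1/2}$. Lemmas~\ref{lem:chi} and~\ref{lem:up} give
$J_{0,n}\le C\ell+O_P(1)$.

(iii) Repeat the lower bound of Theorem~\ref{thm:stable} with $s=0$ and a
fixed $k$. The right side of~\eqref{eq:vdm} is now a positive random variable
that does not depend on $n$. So Lemma~\ref{lem:low} gives
$J_{0,n}\ge\{r/2-o_P(1)\}\ell$, where $r$ can be made as large as we wish.
Since $D_n=O_P(\ell)$, it follows that $\log W(\Pi_n)/\ell\to\infty$ in
probability. Apply Proposition~\ref{prop:alg}(i) with $M=n^{K+1}$.
\end{proof}

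\section{Appendix: Polynomials and Beta Densities}

\begin{lem}\label{lem:poly}
Let $q$ be a polynomial in $m$ variables, of degree at most $k\ge1$ in each,
with some coefficient of modulus at least one. Let $Y$ have a density at most
$C^m$ on $[-u_0,u_0]^m$. Then $\P(|q(Y)|\le e^{-C'km})\le e^{-m}$, where $C'$
depends only on $C$ and $u_0$.
\end{lem}

\begin{proof}
For one variable write $q(y)=a\prod_i(y-z_i)$. Its largest coefficient has
modulus $\|q\|\le|a|\prod_i(1+|z_i|)$. The integrals
$\int_{-u_0}^{u_0}\{(1+|z|)/|y-z|\}^{1/2}dy$ are bounded over
$z\in\mathbb C$. So H\"older's inequality with $k$ factors gives
\[
\int_{-u_0}^{u_0}|q(y)|^{-1/(2k)}dy\le C_0\|q\|^{-1/(2k)},
\]
with $C_0$ depending only on $u_0$. Integrate one variable at a time, each
time following the given coefficient. This yields
$\E|q(Y)|^{-1/(2k)}\le(CC_0)^m$, and Markov's inequality completes the proof.
\end{proof}

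\begin{lem}\label{lem:interp}
For each $K\ge1$ there is a set $\mathcal J$ of $(d+1)K$ nonzero
multi-indices, of degree at most $CK^{1/d}$, with the following property.
Form the matrix whose row $j\in\mathcal J$ lists the value and the gradient of
$u^j$ at each of $u_1,\dots,u_K$. Its determinant $q_0(u_1,\dots,u_K)$ is a
nonzero homogeneous polynomial with integer coefficients.
\end{lem}

\begin{proof}
Let $b=\lceil K^{1/d}\rceil$. By tensor products of Hermite interpolation, a
polynomial of degree at most $2b+1$ in each variable can take any prescribed
values and gradients on $\{0,\dots,b\}^d$. Choose distinct nonzero grid points
$u_1,\dots,u_K$, and prescribe the value $0$ at the origin. This shows that the
matrix with a row for every nonconstant monomial of this kind has rank
$(d+1)K$ at these points. Let $\mathcal J$ index a nonzero maximal minor. Every
term of $q_0$ has degree $\sum_{j\in\mathcal J}|j|-dK$.
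\end{proof}

\begin{lem}\label{lem:beta}
For $a,b>0$, the beta$(a,b)$ density at $w$ is at most $\sqrt a/\{w(1-w)\}$.
\end{lem}

\begin{proof}
The maximum of $w^a(1-w)^b$ is $a^ab^b/(a+b)^{a+b}$. The remainder in Stirling's
formula for $\log\Gamma$ is positive and decreasing. Hence this maximum, divided
by the beta function, is at most $\{ab/(2\pi(a+b))\}^{1/2}\le\sqrt a$.
\end{proof}

\end{document}
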